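\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newcommand{\pare}[1]{\left(#1\right)}
\newcommand{\cro}[1]{\left[#1\right]}
\newcommand{\acc}[1]{\left\{#1\right\}}
\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\bra}[1]{\langle #1\rangle}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EE{\mathcal{E}}

\begin{document}
\title{\textsc{A supermartingale proof of the large deviations for self-intersection local times in subcritical dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $l_t$ be the local times of a continuous time simple random walk on $\Z^d$, and let $I_t=\sum_x l_t(x)^p$ with $p>1$ real. Laurent determined the logarithmic asymptotics of the upper tail of $I_t$ for $p(d-2)<d$, on all scales between the mean of $I_t$ and $t^p$. We give a short proof of his theorem. The upper bound comes from one explicit supermartingale, built from a Schr\"odinger operator whose potential is a function of the current local times. The argument takes place directly on $\Z^d$. It needs no isomorphism theorem, no Gaussian concentration, no projection on a torus and no large deviations principle for the occupation measure.
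\end{abstract}

\section{Introduction}

Let $(X_t,t\geq0)$ be the simple random walk on $\Z^d$ with $X_0=0$ and generator
$$Lf(x)=\frac12\sum_{y\sim x}(f(y)-f(x)),$$
and write $P$ and $E$ for its law and expectation. Fix $p>1$ and let $q=p/(p-1)$. The local times and the $p$-fold self-intersection local time (SILT) are
$$l_t(x)=\int_0^t\delta_x(X_s)\,ds,\qquad I_t=\sum_{x\in\Z^d}l_t(x)^p.$$
The typical order of $I_t$ is $t^{(p+1)/2}$ for $d=1$, $t(\log t)^{p-1}$ for $d=2$, and $t$ for $d\geq3$ (see \cite{Chen,Konig}). We study the probability that $I_t$ reaches a much higher level $t^pr_t^p$, where $r_t\ll1$. Here $a_t\ll b_t$ means $a_t/b_t\to0$.

One way to reach this level is to stay until time $t$ in a ball of radius $\alpha$. The logarithmic cost is of order $t/\alpha^2$, and $I_t^{1/p}$ is then of order $t\alpha^{-d/q}$. This suggests the radius $\alpha=r_t^{-q/d}$ and the speed $tr_t^{2q/d}$. The prediction is correct in the subcritical case $p(d-2)<d$. In the critical and supercritical cases $p(d-2)\geq d$ the speed is $tr_t$ instead \cite{Castell,LaurentSPA}.

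The upper bound is the hard part, because $I_t$ is not a continuous function of the rescaled occupation measure. K\"onig \cite{Konig} surveys the ways around this obstacle. Three of them give the exact constant in the subcritical case.

The first is to smooth the local times and control the error. It has been carried out for $d=1$, and for $p=2$ in dimensions $2$ and $3$ (see \cite{ChenLi} and the monograph \cite{Chen}). Park \cite{Park} recently gave new estimates of this kind for Brownian motion.

The second, due to Becker and K\"onig \cite{BK}, relies on a bound for the joint density of the local times \cite{BHK}. It requires $d(p-1)<2$ and misses the lowest scales.

The third was introduced by Castell \cite{Castell} in the critical case, and Laurent \cite{Laurent} used it to prove the full result, Theorem \ref{theo} below. The walk is projected on a torus and killed at an exponential time, Eisenbaum's isomorphism theorem replaces its local times by a squared Gaussian field, and Gaussian concentration is applied. The torus must then be removed from the resulting variational problem. Castell, Laurent and M\'elot \cite{CLM} extended this method to stable walks. We know of no other proof that covers the whole statement.

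In this paper we replace these steps by one differential inequality. Beyond elementary analysis, we use only the Feynman--Kac formula, Dynkin's martingale formula and the Gagliardo--Nirenberg inequality.

\paragraph{Main results.}
We write $\nor{\cdot}_s$ for the norm of $L^s(\R^d)$, $N_s$ for the norm of $\ell^s(\Z^d)$, and $\bra{\cdot,\cdot}$ for the scalar product of $\ell^2(\Z^d)$. Thus $I_t=N_p(l_t)^p$. Put
$$\chi=\chi_{d,p}=\inf\acc{\tfrac12\nor{\nabla g}_2^2:\ g\in H^1(\R^d),\ \nor{g}_2=\nor{g}_{2p}=1}.$$

\begin{theo}[Laurent \cite{Laurent}]\label{theo}
Let $p(d-2)<d$. Suppose that $r_t\to0$ and that
$$r_t\gg t^{-1/(2q)}\ \text{ if }d=1,\qquad r_t\gg\Big(\frac{\log t}{t}\Big)^{1/q}\ \text{ if }d=2,\qquad r_t\gg t^{-1/q}\ \text{ if }d\geq3.$$
Then
$$\lim_{t\to\infty}\frac{1}{tr_t^{2q/d}}\log P\pare{I_t\geq t^pr_t^p}=-\chi_{d,p}.$$
\end{theo}

\begin{remark}[Normalization]\rm
The constant $\chi_{d,p}$ belongs to the generator $L$, as in \cite{BK}. The 2010 preprint of \cite{Laurent} displays the generator without the factor $\frac12$, but computes with the Dirichlet form of $L$. The walk with generator $2L$ has local times $\frac12l_{2t}$. So Theorem \ref{theo} covers that walk too, and the limit for it is $-2\chi_{d,p}$.
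\end{remark}

\begin{remark}[The constant $\chi$]\rm
Set $\gamma=d/(2q)$, so that $p(d-2)<d$ means $\gamma<1$. In this case the Gagliardo--Nirenberg inequality \cite{Nirenberg} states that there is $K<\infty$ with $\nor{g}_{2p}\leq K\nor{\nabla g}_2^\gamma\nor{g}_2^{1-\gamma}$ for all $g\in H^1(\R^d)$. Hence $0<\chi<\infty$. The ratio of the two sides is invariant under $g\mapsto cg(\beta\,\cdot)$, and for $g\neq0$ a suitable choice of $c$ and $\beta$ gives $\nor{g}_2=\nor{g}_{2p}=1$. Therefore
\begin{equation}\label{GN}
\nor{g}_{2p}^2\leq\pare{\frac{\nor{\nabla g}_2^2}{2\chi}}^{\gamma}\nor{g}_2^{2(1-\gamma)},\qquad g\in H^1(\R^d).
\end{equation}
\end{remark}

\paragraph{Sketch of proof.}
Let $\tilde\nabla_if(x)=f(x+e_i)-f(x)$ and $\EE(f)=-\bra{f,Lf}=\frac12\sum_{i=1}^dN_2(\tilde\nabla_if)^2$. For $\theta,\lambda>0$, define
$$\rho(\theta)=\sup\acc{\theta N_{2p}(f)^2-\EE(f):\ N_2(f)=1},\qquad G_\lambda=(\lambda-L)^{-1}(0,0).$$
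The core of the paper is the following pair of inequalities, valid at every finite time.

\begin{prop}\label{moments}
Let $d\geq1$, $p>1$ and $\theta,t>0$. For all $\epsilon\in(0,1)$ and all $\lambda>0$ with $\lambda\geq\rho(\theta)$,
\begin{equation}\label{upper}
\log E\cro{e^{(1-\epsilon)^2\theta N_p(l_t)}}\leq\lambda t+2\theta\,t^{1/p}\pare{\frac{(p-1)G_\lambda}{\epsilon^2}}^{1/q}.
\end{equation}
Moreover,
\begin{equation}\label{lower}
\log E\cro{e^{\theta N_p(l_t)}}\geq t\rho(\theta).
\end{equation}
\end{prop}

The starting point for (\ref{upper}) is the identity
$$N_p(l_t)=\int_0^tW_s(X_s)\,ds,\qquad W_s=\pare{\frac{l_s}{N_p(l_s)}}^{p-1},\qquad N_q(W_s)=1.$$
If the potential $W_s$ were fixed, a positive supersolution of the associated Schr\"odinger equation would give a supermartingale, and with it an exponential rate of at most $\rho(\theta)$. We let the supersolution move with the potential. The potential can increase only at the site occupied by the walk, so the cost of this motion involves only a diagonal entry of the Green function. Adding to the local times a constant of order $G_\lambda$ makes the cost a small fraction of the main term. This is done in Section \ref{secupper}. The bound (\ref{lower}) is proved in Section \ref{seclower}.

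It then remains to evaluate $\rho(\theta)$ for small $\theta$. For $\gamma<1$ and $\theta>0$, let
$$\Lambda(\theta)=\max_{m\geq0}\pare{\theta m-\chi m^{1/\gamma}}.$$
The maximum is attained at $m_\theta=(\gamma\theta/\chi)^{\gamma/(1-\gamma)}$, and
\begin{equation}\label{Lambda}
\chi m_\theta^{1/\gamma}=\gamma\theta m_\theta,\qquad\Lambda(\theta)=(1-\gamma)\theta m_\theta=\Lambda(1)\theta^{1/(1-\gamma)},\qquad\Lambda'(\theta)=m_\theta.
\end{equation}
In particular $m_{\chi/\gamma}=1$ and $\Lambda(\chi/\gamma)-\chi/\gamma=-\chi$. Section \ref{secconst} proves the following.

\begin{prop}\label{limcste}
If $p(d-2)<d$, then $\rho(\theta)/\Lambda(\theta)\to1$ as $\theta\downarrow0$.
\end{prop}

Several ingredients are borrowed. The supermartingale for a fixed potential goes back to Donsker and Varadhan \cite{DV}. Following a norm through its gradient along the path is familiar for martingales in smooth Banach spaces \cite{Pinelis,RS}. Correctors that depend on the current occupation measure appear in the study of self-interacting diffusions \cite{BLR}. The use of H\"older duality for the lower bound is standard \cite{Chen,Konig}, and the passage from exponential moments to tails is the G\"artner--Ellis argument, as in \cite{BK,CLM}. Becker and K\"onig \cite{BK} showed that $\rho(\theta)$ is the exponential rate for fixed $\theta$. They also formulated Proposition \ref{limcste}, and versions of it on tori are proved by interpolation in \cite{BK,Laurent,CLM}. What we believe to be new is the supermartingale of Section \ref{secupper} and the inequality (\ref{upper}).

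\section{Proof of the upper bound of Theorem \ref{theo}}\label{secupper}

Set
$$v_t=tr_t^{1/\gamma}=tr_t^{2q/d},\qquad Y_t=\frac{N_p(l_t)}{tr_t},$$
so that the event in Theorem \ref{theo} is $\{Y_t\geq1\}$. The lower bounds on $r_t$ enter only through the next lemma.

\begin{lemma}\label{G}
Under the assumptions of Theorem \ref{theo}, $v_t\to\infty$. If $\lambda_t\sim c\,r_t^{1/\gamma}$ with $c>0$, then $G_{\lambda_t}\ll tr_t^q$.
\end{lemma}

\begin{proof}
By Fourier inversion,
$$G_\lambda=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\xi}{\lambda+\sum_i(1-\cos\xi_i)}\leq C\int_0^{\pi\sqrt d}\frac{s^{d-1}\,ds}{\lambda+s^2}.$$
For $d=1$ this gives $G_{\lambda_t}=O(\lambda_t^{-1/2})=O(r_t^{-q})$, and $v_t=tr_t^{2q}\to\infty$ by assumption. For $d=2$ it gives $G_{\lambda_t}=O(\log(1/r_t))=O(\log t)$, and $tr_t^q\gg\log t$. For $d\geq3$ it gives $G_{\lambda_t}=O(1)$, and $tr_t^q\to\infty$. Finally, $v_t\geq tr_t^q$ when $d\geq2$ and $r_t\leq1$.
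\end{proof}

Steps 1 to 3 prove (\ref{upper}). Throughout them, $\theta$, $t$, $\epsilon$ and $\lambda$ are fixed as in Proposition \ref{moments}, and $\kappa=(1-\epsilon)\theta$.

\subsection{Step 1: a supersolution for a fixed potential}

Call $V:\Z^d\to[0,\infty)$ \emph{admissible} if it has finite support and $N_q(V)\leq\kappa$.

\begin{lemma}\label{resolvent}
If $V$ is admissible, then $\lambda-L-V$ has a bounded inverse $R_V$ on $\ell^2(\Z^d)$, and
$$R_V(x,y)\geq0,\qquad R_V(x,x)\leq G_\lambda/\epsilon.$$
The function $u_V=1+R_VV$ satisfies $u_V\geq1$ and $Lu_V\leq(\lambda-V)u_V$. Along a $C^1$ path of admissible potentials supported in a fixed finite set, $u_V$ is $C^1$, with derivative
\begin{equation}\label{deriv}
\dot u_V=R_V(\dot Vu_V).
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality and because $\lambda\geq\rho(\theta)$, every $f\in\ell^2(\Z^d)$ satisfies
$$\bra{f,Vf}\leq(1-\epsilon)\theta N_{2p}(f)^2\leq(1-\epsilon)\bra{f,(\lambda-L)f}.$$
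So $\lambda-L-V\geq\epsilon(\lambda-L)\geq\epsilon\lambda$ as bounded self-adjoint operators. Inversion reverses this order, hence $R_V\leq\epsilon^{-1}(\lambda-L)^{-1}$, and the bound on $R_V(x,x)$ follows. By the Feynman--Kac formula, $R_V=\int_0^\infty e^{-\lambda s}e^{s(L+V)}ds$ has nonnegative entries. Thus $u_V\geq1$. Since $L1=0$,
$$(\lambda-L-V)u_V=(\lambda-V)+V=\lambda\geq0.$$
Finally $\dot R_V=R_V\dot VR_V$, so $\dot u_V=R_V\dot VR_VV+R_V\dot V$, which is (\ref{deriv}).
\end{proof}

\subsection{Step 2: a potential driven by the local times}

Let
$$b=\frac{(p-1)G_\lambda}{\epsilon^2},\qquad A=t^{1/p}b^{1/q}.$$
For $l:\Z^d\to[0,\infty)$ with finite support, define a regularized norm and a potential by
$$F(l)=\Big(A^p+\sum_y\big[(l(y)+b)^p-b^p\big]\Big)^{1/p},\qquad V_l(y)=\kappa\,\frac{(l(y)+b)^{p-1}-b^{p-1}}{F(l)^{p-1}}.$$
Both are $C^1$ in any finite set of coordinates of $l$, and $V_l$ has the same support as $l$. Also $F(0)=A$ and $V_0=0$. We write $\partial_x$ for the derivative with respect to the coordinate $l(x)$.

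\begin{lemma}\label{potential}
We have $F(l)\geq\max(A,N_p(l))$, and $V_l$ is admissible. For all $x,y\in\Z^d$,
\begin{align}
V_l(x)&\geq\kappa\,\partial_xF(l)-\kappa(b/A)^{p-1},\label{V1}\\
\partial_xV_l(y)&\leq\frac{\kappa(p-1)}{b}\,\partial_xF(l)\,\delta_x(y).\label{V2}
\end{align}
\end{lemma}

\begin{proof}
For $s\geq1$ and $w\geq z\geq0$ we have $(w-z)^s\leq w^s-z^s$. Taking $s=p$ gives the bound on $F$. Taking $s=q$, and using $(p-1)q=p$, gives
$$N_q(V_l)^q\leq\frac{\kappa^q}{F(l)^p}\sum_y\big[(l(y)+b)^p-b^p\big]\leq\kappa^q.$$
Next,
$$\partial_xF(l)=\pare{\frac{l(x)+b}{F(l)}}^{p-1},$$
so $V_l(x)=\kappa\,\partial_xF(l)-\kappa(b/F(l))^{p-1}$, and (\ref{V1}) follows. When $l(x)$ increases, the denominator of $V_l(y)$ increases. Its numerator is nonnegative and changes only if $y=x$. Therefore
$$\partial_xV_l(y)\leq\kappa(p-1)\frac{(l(x)+b)^{p-2}}{F(l)^{p-1}}\,\delta_x(y)=\frac{\kappa(p-1)}{l(x)+b}\,\partial_xF(l)\,\delta_x(y),$$
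which implies (\ref{V2}).
\end{proof}

\subsection{Step 3: the supermartingale}

Write $u_l$ and $R_l$ for $u_{V_l}$ and $R_{V_l}$, and set
$$\Phi(x,l)=e^{(1-\epsilon)\kappa F(l)}\,u_l(x),\qquad\mu=\lambda+\kappa(b/A)^{p-1}.$$

\begin{lemma}\label{lyapunov}
With $L$ acting on the variable $x$, we have $L\Phi(x,l)+\partial_x\Phi(x,l)\leq\mu\,\Phi(x,l)$.
\end{lemma}

\begin{proof}
Since $R_l$ and $u_l$ are nonnegative, (\ref{deriv}) and (\ref{V2}) give
\begin{align*}
\partial_xu_l(x)&=\sum_yR_l(x,y)\,\partial_xV_l(y)\,u_l(y)\\
&\leq\frac{G_\lambda}{\epsilon}\,\frac{\kappa(p-1)}{b}\,\partial_xF(l)\,u_l(x)=\epsilon\kappa\,\partial_xF(l)\,u_l(x),
\end{align*}
where the last equality is the choice of $b$. Hence $\partial_x\Phi\leq\kappa\,\partial_xF(l)\,\Phi$. By Lemma \ref{resolvent}, $L\Phi\leq(\lambda-V_l(x))\Phi$. Add these two inequalities and apply (\ref{V1}).
\end{proof}

While the walk sits at $x$, the coordinate $l_s(x)$ grows at unit speed and the others stay fixed. So the Markov process $(X_s,l_s)$ has generator $L+\partial_x$. Let $T_n$ be the minimum of $t$ and the exit time of the walk from $[-n,n]^d$. Up to time $T_n$ only finitely many sites are involved, and $\Phi$, $L\Phi$ and $\partial_x\Phi$ stay bounded. Dynkin's formula and Lemma \ref{lyapunov} give
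$$E\cro{e^{-\mu T_n}\Phi(X_{T_n},l_{T_n})}-\Phi(0,0)=E\int_0^{T_n}e^{-\mu s}(L\Phi+\partial_x\Phi-\mu\Phi)(X_s,l_s)\,ds\leq0.$$
Almost surely $T_n=t$ for large $n$, so $E[\Phi(X_t,l_t)]\leq e^{\mu t}\Phi(0,0)$ by Fatou's lemma. Now $\Phi(X_t,l_t)\geq e^{(1-\epsilon)\kappa N_p(l_t)}$ and $\Phi(0,0)=e^{(1-\epsilon)\kappa A}$. The choice of $A$ gives $t(b/A)^{p-1}=A$. Thus
$$\log E\cro{e^{(1-\epsilon)^2\theta N_p(l_t)}}\leq\lambda t+\kappa A+(1-\epsilon)\kappa A\leq\lambda t+2\theta A,$$
which is (\ref{upper}).\qed

\subsection{End of proof of the upper bound in Theorem \ref{theo}}

Fix $a>0$ and $\epsilon\in(0,1)$, and let $a'=a/(1-\epsilon)^2$. Take
$$\theta=a'r_t^{1/\gamma-1},\qquad\lambda=\rho(\theta),$$
so that $(1-\epsilon)^2\theta N_p(l_t)=av_tY_t$. Since $\theta\to0$, Proposition \ref{limcste} and (\ref{Lambda}) give $\lambda\sim\Lambda(a')r_t^{1/\gamma}$. In particular $\lambda>0$ for large $t$. Dividing (\ref{upper}) by $v_t$, we get
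$$\frac1{v_t}\log E\cro{e^{av_tY_t}}\leq\Lambda(a')+o(1)+2a'\pare{\frac{p-1}{\epsilon^2}\,\frac{G_\lambda}{tr_t^q}}^{1/q}.$$
The last term tends to $0$ by Lemma \ref{G}. Letting $t\to\infty$ and then $\epsilon\to0$ yields
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\frac1{v_t}\log E\cro{e^{av_tY_t}}\leq\Lambda(a).
\end{equation}
By Markov's inequality with $a=\chi/\gamma$,
$$\limsup_{t\to\infty}\frac1{v_t}\log P(Y_t\geq1)\leq\Lambda(\chi/\gamma)-\chi/\gamma=-\chi.$$
This is the upper bound.\qed

\section{Proof of the lower bound of Theorem \ref{theo}}\label{seclower}

We first prove (\ref{lower}). Let $N_2(f)=1$ and $V=\theta\,(|f|/N_{2p}(f))^{2(p-1)}$. Then $N_q(V)=\theta$ and $\bra{f,Vf}=\theta N_{2p}(f)^2$. Jensen's inequality for the spectral measure of $L+V$ gives
$$e^{t(\theta N_{2p}(f)^2-\EE(f))}=e^{t\bra{f,(L+V)f}}\leq\bra{f,e^{t(L+V)}f}.$$
By the Feynman--Kac formula, then the H\"older and Cauchy--Schwarz inequalities,
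\begin{align*}
\bra{f,e^{t(L+V)}f}&=\sum_xf(x)\,E\cro{e^{\sum_yV(x+y)l_t(y)}f(x+X_t)}\\
&\leq E\Big[e^{\theta N_p(l_t)}\sum_x|f(x)f(x+X_t)|\Big]\leq E\cro{e^{\theta N_p(l_t)}}.
\end{align*}
Taking the supremum over $f$ proves (\ref{lower}) and completes the proof of Proposition \ref{moments}.

Apply (\ref{lower}) with $\theta=ar_t^{1/\gamma-1}$. Together with Proposition \ref{limcste} and (\ref{limsup}), it shows that
\begin{equation}\label{laplace}
\lim_{t\to\infty}\frac1{v_t}\log E\cro{e^{av_tY_t}}=\Lambda(a)\qquad\text{for all }a>0.
\end{equation}

We finish with the usual change of measure. Fix $\eta>0$ and choose $a$ with $\Lambda'(a)=m_a=1+\eta$. Let $Q_t$ be the probability measure whose density with respect to $P$ is proportional to $e^{av_tY_t}$. For $0<h<a$, Markov's inequality and (\ref{laplace}) give
\begin{align*}
\limsup_{t\to\infty}\frac1{v_t}\log Q_t(Y_t\geq1+2\eta)&\leq\Lambda(a+h)-\Lambda(a)-h(1+2\eta),\\
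\limsup_{t\to\infty}\frac1{v_t}\log Q_t(Y_t\leq1)&\leq\Lambda(a-h)-\Lambda(a)+h.
\end{align*}
Both right-hand sides equal $-h\eta+o(h)$, so they are negative for small $h$. As $v_t\to\infty$, it follows that $Q_t(1<Y_t<1+2\eta)\to1$. Since
$$P(Y_t\geq1)\geq e^{-av_t(1+2\eta)}\,E\cro{e^{av_tY_t}}\,Q_t(1<Y_t<1+2\eta),$$
we obtain
$$\liminf_{t\to\infty}\frac1{v_t}\log P(Y_t\geq1)\geq\Lambda(a)-a(1+2\eta).$$
When $\eta\to0$ we have $a\to\chi/\gamma$, and the right-hand side tends to $-\chi$.\qed

\section{Proof of Proposition \ref{limcste}}\label{secconst}

\textbf{Upper bound.} Let $N_2(f)=1$. For $z\in\R^d$, set
$$\bar f(z)=f(\lfloor z\rfloor),\qquad g(z)=\int_{[0,1]^d}\bar f(z+w)\,dw.$$
The function $g$ is an average of translates of $\bar f$. Its derivative in direction $i$ is the average of $\bar f(\cdot+w+e_i)-\bar f(\cdot+w)$ over the face $\{w_i=0\}$ of the cube. So Minkowski's inequality gives
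$$\nor{g}_2\leq1,\qquad\tfrac12\nor{\nabla g}_2^2\leq\EE(f).$$
For $0\leq s\leq1$, the difference $\bar f(z+se_i)-\bar f(z)$ is either $0$ or $\tilde\nabla_if(\lfloor z\rfloor)$. Translating one coordinate at a time, and using $N_{2p}\leq N_2$, we get
$$\nor{g-\bar f}_{2p}\leq\sup_{w\in[0,1]^d}\nor{\bar f(\cdot+w)-\bar f}_{2p}\leq\sum_{i=1}^dN_{2p}(\tilde\nabla_if)\leq\sqrt{2d\,\EE(f)}.$$
Put $m=(\EE(f)/\chi)^\gamma$. Then $\nor{g}_{2p}^2\leq m$ by (\ref{GN}), and hence
$$N_{2p}(f)=\nor{\bar f}_{2p}\leq\sqrt m+\sqrt{2d\,\EE(f)}.$$
Fix $\delta\in(0,1)$ and let $\theta$ be so small that $2d(1+1/\delta)\theta\leq\delta$. Squaring the last inequality gives
$$\theta N_{2p}(f)^2-\EE(f)\leq(1+\delta)\theta m-(1-\delta)\chi m^{1/\gamma}\leq(1-\delta)\,\Lambda\Big(\frac{1+\delta}{1-\delta}\,\theta\Big).$$
Take the supremum over $f$. Since $\Lambda$ is homogeneous and $\delta$ is arbitrary, we conclude that $\limsup_{\theta\downarrow0}\rho(\theta)/\Lambda(\theta)\leq1$.

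\medskip\noindent
\textbf{Lower bound.} Let $g\in C_c^\infty(\R^d)$ satisfy $\nor{g}_2=\nor{g}_{2p}=1$, and put $\chi'=\frac12\nor{\nabla g}_2^2$. We can make $\chi'$ arbitrarily close to $\chi$. Indeed $C_c^\infty$ is dense in $H^1$, the norm $\nor{\cdot}_{2p}$ is continuous on $H^1$ by (\ref{GN}), and a rescaling $g\mapsto cg(\beta\,\cdot)$ with $c$ and $\beta$ near $1$ restores the two constraints.

Let $\alpha=m_\theta^{-q/d}$, which tends to infinity as $\theta\downarrow0$. Let $f$ be the function $x\mapsto g(x/\alpha)$ on $\Z^d$, divided by its $\ell^2$ norm. Convergence of Riemann sums gives
$$N_{2p}(f)^2\sim\alpha^{-d/q}=m_\theta,\qquad\EE(f)\sim\chi'\alpha^{-2}=\chi'm_\theta^{1/\gamma}.$$
By (\ref{Lambda}),
$$\liminf_{\theta\downarrow0}\frac{\rho(\theta)}{\Lambda(\theta)}\geq\frac{1-\gamma\chi'/\chi}{1-\gamma},$$
and the right-hand side tends to $1$ as $\chi'\to\chi$.\qed

\begin{thebibliography}{99}

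\bibitem{BK} M. Becker and W. K\"onig. Self-intersection local times of random walks: exponential moments in subcritical dimensions. \emph{Probab. Theory Related Fields} 154 (2012). arXiv:1007.4069.

\bibitem{BLR} M. Bena\"{\i}m, M. Ledoux and O. Raimond. Self-interacting diffusions. \emph{Probab. Theory Related Fields} 122 (2002), 1--41.

\bibitem{BHK} D. Brydges, R. van der Hofstad and W. K\"onig. Joint density for the local times of continuous-time Markov chains. \emph{Ann. Probab.} 35 (2007), 1307--1332.

\bibitem{Castell} F. Castell. Large deviations for intersection local times in critical dimension. \emph{Ann. Probab.} 38 (2010), 927--953.

\bibitem{CLM} F. Castell, C. Laurent and C. M\'elot. Exponential moments of self-intersection local times of stable random walks in subcritical dimensions. \emph{J. London Math. Soc.} 89 (2014). arXiv:1205.4917.

\bibitem{Chen} X. Chen. \emph{Random Walk Intersections: Large Deviations and Related Topics}. Mathematical Surveys and Monographs 157, AMS, 2010.

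\bibitem{ChenLi} X. Chen and W. V. Li. Large and moderate deviations for intersection local times. \emph{Probab. Theory Related Fields} 128 (2004), 213--254.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.

\bibitem{Konig} W. K\"onig. Upper tails of self-intersection local times of random walks: survey of proof techniques. arXiv:1011.3125 (2010).

\bibitem{LaurentSPA} C. Laurent. Large deviations for self-intersection local times of stable random walks. \emph{Stochastic Process. Appl.} 120 (2010), 2190--2211.

\bibitem{Laurent} C. Laurent. Large deviations for self-intersection local times in subcritical dimensions. \emph{Electron. J. Probab.} 17 (2012), no.~21, 1--20. Preprint on arXiv, November 2010.

\bibitem{Nirenberg} L. Nirenberg. On elliptic partial differential equations. \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1959), 115--162.

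\bibitem{Park} J. Park. Asymptotics of Brownian occupation measures with unusually large intersections. arXiv:2604.08127 (2026).

\bibitem{Pinelis} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{RS} A. Rakhlin and K. Sridharan. On equivalence of martingale tail bounds and deterministic regret inequalities. arXiv:1510.03925 (2015).

\end{thebibliography}
\end{document}
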